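\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\F}{\bb{F}_\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rk}{Remark}
\theoremstyle{definition}
\newtheorem*{note}{Notation}

\begin{document}

\title{Why Are the Multiplier Spaces\\ of a Free Group All Different?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that the multiplier spaces $M_d(G)$, $d\ge1$, of a
non-commutative free group are pairwise distinct. We give a short
elementary proof of this theorem, including its quantitative form. We
exhibit the test functions as coefficients of an explicit uniformly
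bounded representation. The upper estimate, which was the difficult
half, then follows from the multiplicativity of that representation,
with no analysis of the cancellations in a product of several words.
\end{abstract}

{\bf Plan}

\S 0. Introduction

\S 1. Elementary facts on $M_d(G)$

\S 2. A uniformly bounded representation

\S 3. The multipliers of the free groups

\setcounter{section}{-1}

\section{Introduction}\label{sec0}

Our subject is a theorem from Pisier's paper \cite{P}, which concerns
the following spaces. Let $G$ be a discrete group and let $d\ge1$. A
function $f\colon G\to\bb C$ belongs to $M_d(G)$ if it factorizes as
\begin{equation}\label{fact}
\forall\, t_1,\dots,t_d\in G\qquad
f(t_1\cdots t_d)=\xi_1(t_1)\cdots\xi_d(t_d),
\end{equation}
where the maps $\xi_j\colon G\to B(H_j,H_{j-1})$ are bounded, the $H_j$
are Hilbert spaces and $H_0=H_d=\bb C$. The norm $\|f\|_{M_d(G)}$ is the
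infimum of $\prod_j\sup_t\|\xi_j(t)\|$ over these factorizations. Thus
$M_1(G)=\ell_\infty(G)$, and $M_2(G)$ consists of the Herz--Schur
multipliers.

Let $\F$ be the free group on $g_1,g_2,\dots$, and put
\[
W_{d,n}=\{g_{i_1}\cdots g_{i_d}\mid 1\le i_1,\dots,i_d\le n\}.
\]

\begin{thm}[Pisier {\cite[Theorem 5.1]{P}}]\label{main}
Let $d\ge2$. Then $M_d(\F)\ne M_{d-1}(\F)$. Moreover, there is a constant
$C(d)$ such that, for each $n\ge1$, some function $f_{d,n}$ with
$|f_{d,n}|=1_{W_{d,n}}$ satisfies
\[
\|f_{d,n}\|_{M_d(\F)}\ge n^{\frac{d-1}2}
\quad\text{and}\quad
\|f_{d,n}\|_{M_{d-1}(\F)}\le C(d)\,n^{\frac{d-2}2}.
\]
\end{thm}

A representation $\pi\colon G\to B(H)$ is uniformly bounded (u.b.) if
$|\pi|=\sup_t\|\pi(t)\|$ is finite. We write $UB(G)$ for the space of
coefficients $t\mapsto\langle\pi(t)\xi,\eta\rangle$ of u.b.\
representations.

\begin{cor}[\cite{P,Ve}]\label{cor}
Let $G$ be a non-commutative free group, or any discrete group
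containing one. Then for all $d\ge1$
\[
UB(G)\subset M_{d+1}(G)\subsetneq M_d(G).
\]
\end{cor}

For free groups, Haagerup had shown earlier, by means of spherical
functions, that $UB(G)\ne M_2(G)$; his argument is reproduced in
\cite[\S3]{St}. The passage from $\F$ to the groups that contain it is
due to Vergara \cite{Ve}. The spaces $M_d(G)$ were designed for
Dixmier's question whether unitarizable groups are amenable. For the
recent positive answer for discrete groups, which we do not use, see
\cite{O,Al}.

The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{P}. Its difficulty lies in the upper estimate. There one first
bounds $f_{d,n}$ in auxiliary spaces indexed by the partitions of
$\{1,\dots,d\}$ into intervals. These bounds are then transferred to the
group \cite[Lemma 5.6]{P} by recording how many letters of each $t_j$
survive in $t_1\cdots t_{d-1}$, and building a factorization for each
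pattern. When $d>3$ the pattern is not unique, and the resulting
multiplicity is divided out by polynomial interpolation in a Banach
algebra of kernels.

We dispense with all these steps. We show that $2^{-d}\sqrt n\,f_{d,n}$
is a coefficient, between unit vectors, of a representation $\pi$ with
$|\pi|\le4\sqrt n$. The identity
$\pi(t_1\cdots t_{d-1})=\pi(t_1)\cdots\pi(t_{d-1})$ is then the
factorization we need, and it gives
\[
\|f_{d,n}\|_{M_{d-1}(\F)}\le 2^dn^{-1/2}(4\sqrt n)^{d-1}
=2^{3d-2}\,n^{\frac{d-2}2}.
\]
Cancellations take care of themselves because $\pi$ is a homomorphism,
and to bound $|\pi|$ we only look at one reduced word at a time.
(Pisier's transfer lemma applies to arbitrary functions on $W_{d,n}$. We
neither use nor reprove it.)

\begin{rk}
The functions $f_{d,n}$ are those of \cite{P}, and the proof of the lower
estimate is Junge's \cite[Lemma 5.5]{P}. Our representation is a
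triangular, operator valued variant of those of Pytlik--Szwarc
\cite{PyS}, Pimsner \cite{Pi} and Valette \cite{Va}. From the last two
we borrow the method of multiplying $2\times2$ matrices along a geodesic
and computing the entries of the product; see \cite[\S1]{GH} for an
exposition. Dilations of operator valued multiplicative functions on
free groups go back to Bo\.zejko \cite{Bo1,Bo2}. What we add is the
choice of operators in Lemma \ref{coef}, and the observation that a
representation of this kind already yields the right power of $n$.
\end{rk}

In \S\ref{sec1} we verify the few general properties of $M_d(G)$ that we
need. The representation is built in \S\ref{sec2}, and Theorem
\ref{main} and its corollary are proved in \S\ref{sec3}. None of the
results of the papers cited above is assumed.

\section{Elementary facts on $\pmb{M_d(G)}$}\label{sec1}

Nothing in this section is new. Taking $t_d=e$ in \eqref{fact}, where
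$e$ is the unit of $G$, we see that $M_d(G)\subset M_{d-1}(G)$
contractively for $d\ge2$.

If $f(t)=\langle\pi(t)\xi,\eta\rangle$ with $\pi$ u.b., then
$f(t_1\cdots t_d)=\langle\pi(t_1)\cdots\pi(t_d)\xi,\eta\rangle$. After
absorbing $\eta$ and $\xi$ into the first and last factors, this has the
form \eqref{fact}. Hence $UB(G)\subset M_d(G)$ and
\begin{equation}\label{ub}
\forall\,d\ge1\qquad \|f\|_{M_d(G)}\le|\pi|^d\,\|\xi\|\,\|\eta\|.
\end{equation}

Finally, $M_d(G)$ is a Banach space. Indeed, let $d\ge2$ and suppose that
$\|f_m\|_{M_d(G)}<b_m$ with $\sum b_m<\infty$. By rescaling, we can
factorize $f_m$ so that its two extreme factors are bounded by
$b_m^{1/2}$ and the others by $1$. Arrange the first factors in a row,
the last ones in a column, and the $j$-th ones ($1<j<d$) in a diagonal
matrix. This factorizes the pointwise sum $\sum f_m$ with bound
$\sum b_m$. Thus
\[
\Big\|\sum f_m\Big\|_{M_d(G)}\le\sum\|f_m\|_{M_d(G)},
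\]
which gives both the triangle inequality and completeness.

The next lemma serves only for Corollary \ref{cor}.

\begin{lem}[Vergara {\cite[Lemma 2.1]{Ve}}]\label{ext}
Let $\Gamma$ be a subgroup of $G$, let $f\colon\Gamma\to\bb C$, and let
$\tilde f$ be its extension by zero to $G$. Then $\tilde f\in M_d(G)$ iff
$f\in M_d(\Gamma)$.
\end{lem}

\begin{proof}
A factorization of $\tilde f$ restricts to one of $f$. Conversely, let
$(\xi_j)$ factorize $f$. Choose a representative $r(x)$ of each coset
$x\in G/\Gamma$, with $r(o)=e$ for $o=\Gamma$. Then
$\alpha(t,x)=r(tx)^{-1}t\,r(x)$ lies in $\Gamma$, and
$\alpha(st,x)=\alpha(s,tx)\alpha(t,x)$. Define
$\tilde\xi_j(t)\colon\ell_2(G/\Gamma)\otimes H_j\to
\ell_2(G/\Gamma)\otimes H_{j-1}$ by
\[
\tilde\xi_j(t)(\delta_x\otimes h)=\delta_{tx}\otimes\xi_j(\alpha(t,x))h.
\]
Its norm is at most $\sup_s\|\xi_j(s)\|$, and for $t=t_1\cdots t_d$ we
have
\[
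\langle\tilde\xi_1(t_1)\cdots\tilde\xi_d(t_d)\delta_o,\delta_o\rangle
=f(\alpha(t,o))\,\langle\delta_{to},\delta_o\rangle=\tilde f(t).\qedhere
\]
\end{proof}

\section{A uniformly bounded representation}\label{sec2}

\begin{note}
Let $A_1,A_2,\dots$ be bounded operators on a Hilbert space $K$. We
define $A\colon\F\to B(K)$ by
\[
A(e)=I,\qquad A(g_{i_1}\cdots g_{i_m})=A_{i_1}\cdots A_{i_m},
\]
and $A(t)=0$ if the reduced word $t$ contains the inverse of a
generator. Let $a_m$ be the supremum of $\|A(t)\|$ over the reduced
words of length $m$.
\end{note}

\begin{klem}\label{key}
If $\sum a_m<\infty$, there is a representation $\pi$ of $\F$ on
$\ell_2(\F)\otimes K$ such that
\[
|\pi|\le1+a_1+\sum_{m\ge1}a_m
\]
and, for all $t\in\F$ and $\xi,\eta\in K$,
\[
\langle\pi(t)(\delta_e\otimes\xi),\delta_e\otimes\eta\rangle
=\langle A(t)\xi,\eta\rangle.
\]
\end{klem}

\begin{proof}
Let $E_{x,y}$ be the matrix unit on $\ell_2(\F)$ that takes $\delta_y$ to
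$\delta_x$. Let $\lambda(t)$ be the unitary operator
$\delta_x\otimes\xi\mapsto\delta_{tx}\otimes\xi$, so that
\begin{equation}\label{comm}
\lambda(t)(E_{x,y}\otimes B)=(E_{tx,ty}\otimes B)\lambda(t)
\qquad(B\in B(K)).
\end{equation}
We set
\[
\pi(g_i)=(I+E_{e,g_i}\otimes A_i)\,\lambda(g_i).
\]
Since $E_{e,g_i}^2=0$, this operator is invertible, and by \eqref{comm}
\[
\pi(g_i)^{-1}=(I-E_{g_i^{-1},e}\otimes A_i)\,\lambda(g_i^{-1}).
\]
By freeness, $\pi$ extends to a representation of $\F$.

Let $t=s_1\cdots s_L$ be a reduced word. Its initial segments $x_0=e$ and
$x_p=s_1\cdots s_p$ ($1\le p\le L$) are distinct. Moving the
translations to the right by \eqref{comm}, we find
\[
\pi(t)=P\lambda(t)\quad\text{with}\quad P=(I+X_1)\cdots(I+X_L),
\]
where
\[
X_p=\begin{cases}
\phantom{-}E_{x_{p-1},x_p}\otimes A_i&\text{if } s_p=g_i,\\
-E_{x_p,x_{p-1}}\otimes A_i&\text{if } s_p=g_i^{-1}.
\end{cases}
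\]
Recall that $E_{x,y}E_{x',y'}=0$ unless $y=x'$. So, for $p<q$, we have
$X_pX_q=0$ unless $q=p+1$ and neither $s_p$ nor $s_q$ is an inverse
letter. When we expand $P$, there remain only $I$, the products
$X_{p+1}\cdots X_{p+m}$ along subwords without inverse letters, and the
single terms $X_p$ at inverse letters. In other words,
\begin{equation}\label{exp}
\begin{split}
P=I&+\sum_{m=1}^{L}\ \sum_{p=0}^{L-m}
E_{x_p,x_{p+m}}\otimes A(s_{p+1}\cdots s_{p+m})\\
&-\sum_{p=1}^{L}E_{x_p,x_{p-1}}\otimes A(s_p^{-1}).
\end{split}
\end{equation}
Each sum over $p$ in \eqref{exp} is an operator matrix with at most one
non-zero entry in each row and each column, so its norm is the largest
norm of an entry. Therefore
\[
\|\pi(t)\|=\|P\|\le1+\sum_{m\ge1}a_m+a_1.
\]
Lastly, the $(e,e)$ entry of $\pi(t)=P\lambda(t)$ is the $(x_0,x_L)$
entry of $P$, which is $A(t)$ by \eqref{exp}.
\end{proof}

\section{The multipliers of the free groups}\label{sec3}

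Fix $n\ge1$ and a primitive $n$-th root of unity $\omega$. For $d\ge1$,
let $f_{d,n}$ be the function that vanishes outside $W_{d,n}$ and is
given on $W_{d,n}$ by
\[
f_{d,n}(g_{i_1}\cdots g_{i_d})=\omega^{i_1i_2+i_2i_3+\cdots+i_{d-1}i_d}
\]
(the exponent is $0$ if $d=1$). At no extra cost, we can estimate its
norm in $M_k(\F)$ for every $k\le d$.

\begin{thm}\label{two}
For $1\le k\le d$ and $n\ge1$, we have
\[
n^{\frac{k-1}2}\le\|f_{d,n}\|_{M_k(\F)}\le2^{d+2k}\,n^{\frac{k-1}2}.
\]
\end{thm}

The two inequalities come from the next two lemmas.

\begin{lem}\label{coef}
The function $2^{-d}\sqrt n\,f_{d,n}$ is a coefficient, between unit
vectors, of a representation $\pi$ of $\F$ with $|\pi|\le4\sqrt n$.
\end{lem}

\begin{proof}
In $\bb C^{n+2}$, with its canonical basis $e_0,\dots,e_{n+1}$, consider
the column vectors
\[
u_i=e_0+e_i,\qquad
v_i=\sum_{j=1}^n\omega^{ij}e_j+\sqrt n\,e_{n+1}\qquad(1\le i\le n).
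\]
Writing $v^T$ for the transpose of $v$, we have
\[
v_i^Tu_j=\omega^{ij},\qquad
\|u_iv_j^T\|=\sqrt2\,\sqrt{2n}=2\sqrt n,\qquad
\langle u_iv_j^Te_{n+1},e_0\rangle=\sqrt n.
\]
Let $S\colon\delta_m\mapsto\delta_{m+1}$ be the shift on $\ell_2(\bb Z)$.
On $K=\bb C^{n+2}\otimes\ell_2(\bb Z)$ we put
\[
A_i=\tfrac12\,u_iv_i^T\otimes S\quad(i\le n),\qquad A_i=0\quad(i>n).
\]
For $t=g_{i_1}\cdots g_{i_m}$ in $W_{m,n}$ ($m\ge1$), multiplying the
rank one matrices gives
\[
A(t)=2^{-m}f_{m,n}(t)\;u_{i_1}v_{i_m}^T\otimes S^m,
\]
and $A(t)=0$ for all other $t\ne e$. Hence $a_m=2^{1-m}\sqrt n$, and
\[
\forall\,t\in\F\qquad
\langle A(t)(e_{n+1}\otimes\delta_0),e_0\otimes\delta_d\rangle
=2^{-d}\sqrt n\,f_{d,n}(t).
\]
Key Lemma \ref{key} now provides $\pi$, with
$|\pi|\le1+\sqrt n+2\sqrt n\le4\sqrt n$.
\end{proof}

\begin{rk}
The coordinates $e_0$ and $e_{n+1}$ do not affect the products
$v_i^Tu_j$, and they only double the norm of $u_iv_j^T$. Their purpose is
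to give all these matrices a common entry of the same order as their
norm. This is what saves one factor $\sqrt n$ when we apply \eqref{ub}.
\end{rk}

\begin{lem}[after Junge]\label{low}
If $1\le k\le d$, then $\|f_{d,n}\|_{M_k(\F)}\ge n^{\frac{k-1}2}$.
\end{lem}

\begin{proof}
This is clear for $k=1$. Let $k\ge2$, let
$f_{d,n}(t_1\cdots t_k)=\xi_1(t_1)\cdots\xi_k(t_k)$ be a factorization as
in \eqref{fact}, and put $c_j=\sup_t\|\xi_j(t)\|$. With $i$ running from
$1$ to $n$, let $R$ be the row with entries $\xi_1(g_i)$, let $D_j$
($1<j<k$) be the diagonal matrix with entries $\xi_j(g_i)$, and let $C$
be the column with entries $\xi_k(g_ig_n^{d-k})$. Then
\[
\|R\|\le\sqrt n\,c_1,\qquad\|D_j\|\le c_j,\qquad\|C\|\le\sqrt n\,c_k.
\]
The $n\times n$ matrix $U=[\omega^{-pq}]$ satisfies $U^*U=nI$, so
$U_j=U\otimes I_{H_j}$ has norm $\sqrt n$. Since $\omega^n=1$, each term
of the sum
\[
RU_1D_2U_2\cdots D_{k-1}U_{k-1}C
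=\sum_{i_1,\dots,i_k}\omega^{-(i_1i_2+\cdots+i_{k-1}i_k)}
f_{d,n}(g_{i_1}\cdots g_{i_k}g_n^{d-k})
\]
equals $1$. (For $k=2$ the left side is $RU_1C$.) Taking norms, we get
$n^k\le n\cdot n^{\frac{k-1}2}c_1\cdots c_k$, that is,
$c_1\cdots c_k\ge n^{\frac{k-1}2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The lower bound is Lemma \ref{low}. By Lemma \ref{coef} and \eqref{ub},
\[
2^{-d}\sqrt n\,\|f_{d,n}\|_{M_k(\F)}\le(4\sqrt n)^k,
\]
which is the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cases $k=d$ and $k=d-1$ of Theorem \ref{two} give the two estimates,
with $C(d)=2^{3d-2}$. If the contractive inclusion
$M_d(\F)\subset M_{d-1}(\F)$ were onto, the two norms would be equivalent
by the open mapping theorem. This is impossible, since their ratio at
$f_{d,n}$ is at least $\sqrt n/C(d)$ for every $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
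Both inclusions were noted in \S\ref{sec1}. If $a,b\in G$ are free, the
elements $b^iab^{-i}$ ($i\ge1$) freely generate a subgroup
$\Gamma\simeq\F$. By Theorem \ref{main} there is an $f$ in
$M_d(\Gamma)\setminus M_{d+1}(\Gamma)$, and by Lemma \ref{ext} its
extension by zero lies in $M_d(G)\setminus M_{d+1}(G)$.
\end{proof}

\end{document}
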